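# Delay games with WMSO+U winning conditions are decidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a delay game, one player may postpone her moves to obtain a lookahead on her opponent's moves. For winning conditions in weak monadic second-order logic with the unbounding quantifier (WMSO+U), unbounded lookahead can be necessary, and decidability has been open since 2015. We prove that these games are decidable, and 2EXPTIME-complete when the condition is given by a max-automaton. The winner has a computable strategy. Hence it is decidable whether a WMSO+U relation has a continuous uniformizer, and every such relation that has one has a computable one. We also solve delay-free games with max-automaton conditions in exponential time, and we prove the conjecture of Klein and Zimmermann on omnipotent strategies.

## 1. Introduction

Let $L\subseteq(\Sigma_I\times\Sigma_O)^\omega$, and let $f:\mathbb N\to\mathbb N\setminus\{0\}$ be a *delay function*. In round $i$ of the *delay game* $\Gamma_f(L)$, Player I plays $f(i)$ letters of $\Sigma_I$, and then Player O plays one letter of $\Sigma_O$. She wins if the resulting pair $(\alpha,\beta)$ is in $L$.

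When she chooses $\beta(n)$, she knows
$$\Lambda_f(n)=f(0)+\dots+f(n)-n$$
input letters from position $n$ on. We call $f$ *unbounded* if $\Lambda_f$ is unbounded. By compactness, O wins $\Gamma_f(L)$ for some $f$ if and only if $L$ has a *continuous uniformizer*: a continuous map $F$ with $(\alpha,F(\alpha))\in L$ for all $\alpha$.

Following [14], an *input-output-tracking* (i.o.t.) strategy for I maps the two words played so far to an infinite word. In round $i$ he plays the first $f(i)$ letters of that word. A *history-tracking* (h.t.) strategy may also use $f(0),\dots,f(i-1)$. A strategy is *omnipotent* if it wins $\Gamma_f(L)$ for every $f$.

### Previous results

For ω-regular conditions, Hosch and Landweber [12] proved decidability for bounded lookahead. Holtmann, Kaiser and Thomas [11] showed that bounded lookahead always suffices. Klein and Zimmermann [13] proved EXPTIME-completeness for deterministic parity automata, with hardness already for safety automata. Context-free conditions lead to undecidability [10].

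For Borel $L$, Klein and Zimmermann [14] proved that either O wins for some $f$, or I has an omnipotent h.t. strategy. This dichotomy is not effective. They conjectured that i.o.t. strategies suffice.

WMSO+U extends the ω-regular languages by boundedness and unboundedness requirements. It is effectively equivalent to deterministic *max-automata* [1]. Bojańczyk [2] proved that delay-free WMSO+U games are decidable, by a reduction to a logic on infinite trees. Zimmermann [19, 20] proved three results on WMSO+U delay games:

- It is decidable whether O wins with bounded lookahead.
- Bounded lookahead does not always suffice.
- All unbounded $f$ with sufficiently large $f(0)$ give the same winner.

Determining that winner was left open. In the words of [15], "the decidability of such games with respect to arbitrary lookahead remains an open problem".

### New results

**Theorem 1.** *Let $\mathcal A$ be a max-automaton with language $L$. Exactly one of the following holds.*

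- **(O)** *O wins $\Gamma_f(L)$ for every unbounded $f$ with $f(0)\ge d$, by a strategy computable from $\mathcal A$ and $f$. Here $d$ is a constant computable from $\mathcal A$.*
- **(I)** *I has an omnipotent i.o.t. strategy computable from $\mathcal A$.*

*Deciding which one holds is 2EXPTIME-complete. For every fixed positive number of counters it is EXPTIME-complete.*

Consequently, it is decidable whether a WMSO+U-definable relation has a continuous uniformizer. If it has one, then a program for one can be constructed.

**Theorem 2.** *A delay-free game on a finite graph with a max-automaton condition, of total size $n$ and with counter set $C$, can be solved in time $n^{\mathrm{poly}(|C|)}$. A program for a winning strategy can be constructed.*

To my knowledge, no elementary bound was previously known for these games.

In the *skip game* for $L$, each round consists of I playing a letter, after which O plays a letter or skips. She wins if she plays infinitely many letters and the resulting pair is in $L$.

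**Theorem 3.** *For every $L$, Borel or not, the following are equivalent.*

1. *I wins the skip game.*
2. *I wins the skip game by a strategy that depends only on the two words played so far, and not on when O skipped.*
3. *I has an omnipotent i.o.t. strategy.*
4. *I has an omnipotent h.t. strategy.*

*The implications preserve computability.*

The implication 1⇒2 is Conjecture 1 of [14].

### Method and credit

The standard way to remove delay is to cut the input into blocks and replace each block by one of finitely many types [11, 13, 19]. With unbounded lookahead the blocks grow. A block then offers O arbitrarily complicated trade-offs between counter values, and no fixed finite classification records them.

We let the classification change during the play. Each relevant counter has a threshold, and a block is classified by orders of magnitude relative to the current thresholds. The key fact, Proposition 7, is that one finite set of types serves for *all* sufficiently large thresholds. The game therefore needs to remember only the order of the thresholds.

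Section 4 builds on Simon's factorisation forests [18] and on Colcombet's stabilisation monoids, computation trees and powerset construction [6]. Several orders of magnitude were used before in his magnitude monadic logic over finite words [7]. Section 3 extends the technique of pumping a finite-memory strategy [3, 9, 16] to games in which both players have boundedness objectives. Section 7 adapts the encodings of [13, 15].

## 2. Preliminaries

A max-automaton is a complete deterministic automaton with a finite set $C$ of counters, all initially 0. Each transition performs a sequence of operations $c:=c+1$, $c:=0$ and $c:=\max(a,b)$. Acceptance is given by a Boolean formula $\varphi$ over atoms "$c$ is bounded".

We use a matrix form. Matrices over $\mathbb N\cup\{-\infty\}$ are multiplied by
$$(WW')(a,b)=\max_c\,\bigl(W(a,c)+W'(c,b)\bigr).$$
A *counter matrix* is a $C\times C$ matrix with a finite entry in every column. After adding a counter that is always 0, every transition acts on the row vector of counter values by a counter matrix.

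A sequence $W_0W_1\cdots$ of counter matrices defines values $\nu_0=0$ and $\nu_{i+1}=\nu_iW_i$. A *trace* is a finite or infinite sequence of counters $c_sc_{s+1}\cdots$ in which every *step* has a finite weight $W_i(c_i,c_{i+1})$. The value $\nu_i(c)$ is the largest total weight of a trace ending in $c$ at time $i$. The maximum is attained by a trace starting at time 0.

Let $K$ be the set of counters occurring in $\varphi$. We assume that $K$ is nonempty and that **the counters in $K$ never decrease**. To ensure this, replace $c$ in $\varphi$ by a new counter $\hat c$, and end every transition with $\hat c:=\max(\hat c,c)$.

We use the following standard results.

- An $n$-state Büchi automaton can be converted into a deterministic parity automaton with $2^{O(n\log n)}$ states and $O(n)$ priorities [17].
- The latest appearance record converts a Muller condition on $n$ colours into a parity condition, with $2^{O(n\log n)}$ memory states and $O(n)$ priorities [8].
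- Parity games with $n$ vertices and $p$ priorities are positionally determined and solvable in time $n^{O(p)}$ [8]. In particular, finite ω-regular games have finite-memory winning strategies [4].
- *Simon's theorem* [18] (see also [5]). Every nonempty word over a finite semigroup $S$ is the leaf sequence of an $S$-labelled tree of height at most $9|S|$ of the following kind. Each inner node is labelled by the product of its children's labels. It has either two children, or more children that all carry the same idempotent label.

## 3. Games without delay

A *counter game* $G$ is played on a finite graph with an initial vertex and no dead ends. The vertices are divided between the players, and the edges carry counter matrices. O wins if the counter values satisfy $\varphi$. After taking a product with the automaton, the games of Theorem 2 have this form. We reduce $G$ to an ω-regular game $H$.

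### Monitors

For each player $\pi$ and each counter $c$, there is a *monitor* $\mu=(\pi,c)$ owned by $\pi$. It stores a set $X_\mu\subseteq C$, initially empty.

After each move of $G$, with matrix $W$, the owners choose sets $Y_\mu\subseteq C$ of *marked* counters, in some fixed order. Marks must propagate:
$$a\in X_\mu\ \text{ and }\ W(a,b)\ne-\infty\quad\Longrightarrow\quad b\in Y_\mu .$$
If $c\in Y_\mu$, then $\mu=(\pi,c)$ *rings* and $X_\mu$ becomes empty. Otherwise $X_\mu$ becomes $Y_\mu$.

A monitor is *quiet* if it rings finitely often. It *cheats* if it is quiet and there is an infinite trace, with infinitely many positive steps, none of whose positions it marks.

The winner of a play of $H$ is determined as follows.

- If some monitors cheat, take the cheating monitor whose last ring is earliest. Its owner loses. A monitor that never rings has last ring 0, and ties are broken by a fixed order.
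- Otherwise, let $\varphi_O$ and $\varphi_I$ be the negation normal forms of $\varphi$ and $\neg\varphi$. Player $\pi$ wins if $\varphi_\pi$ holds under the following reading: "$c$ is bounded" means that $\pi$'s monitor for $c$ is quiet, and "$c$ is unbounded" means that the opponent's monitor for $c$ is not quiet.

By De Morgan's laws, the second clause selects exactly one winner.

This winning condition is a Boolean combination of $O(|C|^2)$ properties: that a monitor is quiet, that it leaves a trace as above unmarked, and that one last ring precedes another. Each property has a Büchi automaton with $O(|C|)$ states.

Determinize these automata, take their product, and apply the latest appearance record. This turns $H$ into a parity game of size $|G|\,2^{\mathrm{poly}(|C|)}$ with $\mathrm{poly}(|C|)$ priorities. So $H$ can be solved within the time stated in Theorem 2.

### The winner of $H$ wins $G$

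A monitor is operated *honestly* as follows. It keeps a threshold $N$, initially 0, and marks exactly the counters whose current value exceeds $N$. After ringing, it raises $N$ to the largest current counter value.

This is legal because values do not decrease along traces. If an honest monitor for $c$ is not quiet, then $c$ is unbounded. If it is quiet, then its threshold is eventually constant, so it does not cheat.

Let $\pi$ win $H$ with a finite-memory strategy $\sigma$. In $G$, player $\pi$ follows $\sigma$ and simulates the opponent's monitors honestly. This strategy is computable.

Let $\rho$ be a resulting play of $H$. The opponent's monitors do not cheat and $\pi$ wins, so no monitor cheats. Hence $\varphi_\pi$ holds under the monitor reading. Every literal "$c$ is unbounded" that holds under this reading is true. Since $\varphi_\pi$ is monotone in its literals, it remains to prove the following.

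**Claim.** *If $\mu=(\pi,c)$ is quiet in $\rho$, then $c$ is bounded.*

*Proof.* Choose a time $i_0$ such that no quiet monitor rings after $i_0$, and such that every other monitor has rung before $i_0$ and strictly after the last ring of $\mu$.

Let $N$ bound the final thresholds of the opponent's quiet monitors. The *configuration* at a given time consists of the vertex, all the sets $X_{\mu'}$, the memory state of $\sigma$, and the counter values truncated at $N+1$. There are finitely many configurations.

Suppose that $c$ is unbounded. Then there are traces from time $i_0$ that end in $c$ and have arbitrarily many positive steps. The monitor $\mu$ marks no position of such a trace after $i_0$, since the mark would propagate to $c$ and cause a ring.

By the pigeonhole principle, on one of these traces there are times $i_0<i<i'$ with the same configuration and the same trace counter, and with a positive step between them. Let $\rho'$ follow $\rho$ up to time $i$ and then repeat the segment from $i$ to $i'$ forever. This is a legal play consistent with $\sigma$, and $\mu$ cheats in it.

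Now consider a monitor $\mu'$ of the opponent.

- Suppose $\mu'$ is quiet in $\rho$. The truncated values after a move are determined by the move and the truncated values before it, so they repeat periodically in $\rho'$. Thus $\mu'$ continues to mark exactly the counters above its final threshold, and it does not cheat.
- Suppose $\mu'$ is not quiet in $\rho$. Then in $\rho'$ it rings after the last ring of $\mu$.

So the cheating monitor with the earliest last ring belongs to $\pi$. Hence $\pi$ loses $\rho'$, a contradiction. ∎

This proves Theorem 2.

## 4. A finite abstraction of long input words

Fix $\mathcal A$, with state set $Q$, and put $m=|K|+1$. A *constant* is a number computable from $\mathcal A$.

### 4.1 Iteration trees

An *iteration semigroup* is a finite semigroup $S$ with maps $e\mapsto e^{(j)}$, for $1\le j\le m$, from idempotents to idempotents, such that
$$e\,e^{(j)}=e^{(j)}e=e^{(j)}.$$

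A *tree* over $S$ is a finite ordered $S$-labelled tree with two kinds of inner nodes.

- A *product node* has two children and is labelled by the product of their labels.
- A *$j$-node* has at least two children, all with the same idempotent label $e$, and is labelled $e^{(j)}$.

The *value* of a tree is its root label, and its *yield* is its sequence of leaf labels. The *degree* of a node is its number of children. Given $\lambda:\{2,3,\dots\}\to\{1,\dots,m\}$, a *λ-tree* is a tree in which every $j$-node of degree $x$ satisfies $j=\lambda(x)$.

**Lemma 4.** *For every $\lambda$, every nonempty word over $S$ is the yield of a λ-tree of height at most $h_S=|S|(9|S|+1)$.*

*Proof.* Let $N=|S|$, and let $J_n$ be the set of elements that generate a two-sided ideal of size at most $n$. Each $J_n$ is an ideal, $J_N=S$, and $J_0=\emptyset$. In a finite semigroup, idempotents $e,e'$ with $ee'=e'e=e'$ that generate the same ideal are equal. Hence
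$$e\in J_n,\quad e^{(j)}\ne e\quad\Longrightarrow\quad e^{(j)}\in J_{n-1}.\tag{1}$$

We show by downward induction on $n$ that the given word can be cut into factors with λ-trees of height at most $(N-n)(9N+1)$, where all values except possibly the last lie in $J_n$. For $n=N$, use single letters. For $n=0$ there can be only one factor, which proves the lemma.

For the induction step, call a word over $J_n$ *tame* if none of its factors has a λ-tree of height at most $9N$ with value in $J_{n-1}$.

A nonempty tame word has a λ-tree of height at most $9N$. To see this, take its Simon tree and declare each node of degree $x>2$ to be a $\lambda(x)$-node. If this required changing some label, then a lowest such node would contradict tameness, by (1).

Now take the word of values at stage $n$, setting aside the last value if it is outside $J_n$. A shortest non-tame prefix has the form $yz$, where $y$ is tame or empty and $z$ has a λ-tree of height at most $9N$ with value in $J_{n-1}$. So $yz$ has a λ-tree of height at most $9N+1$ with value in $J_{n-1}$.

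Cut off such prefixes repeatedly. The remainder is tame or empty. Together with the value set aside, if any, it forms the last factor, using at most one more product node. Substituting the trees of stage $n$ for the leaves completes the step. ∎

For $X\subseteq S$, let $\langle X\rangle_j$ be the set of values of trees that have all leaves in $X$, at least one $j$-node, and no $i$-node with $i>j$.

This set can be computed with $\mathrm{poly}(|S|)$ operations in $S$, by saturating pairs consisting of a value and a bit recording whether a $j$-node occurs. Saturation takes at most $2|S|$ rounds. So every element of $\langle X\rangle_j$ has such a tree of height at most $2|S|$ in which all inner nodes have degree 2.

### 4.2 Summaries of runs

A *scale* is a sequence of integers
$$1=T_1<T_2\le\dots\le T_m .$$
We put $T_{m+1}=\infty$. The *magnitudes* are $-\infty,0,1,\dots,m$.

Fix a scale and an integer $r\ge1$. A number $x\in\mathbb N\cup\{-\infty\}$ *$r$-fits* the magnitude $j$ if either $x=j\in\{-\infty,0\}$, or
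$$j\ge1\quad\text{and}\quad T_j^{1/r}\le x\le T_{j+1}^{\,r}.$$
These intervals overlap, so a number may fit several magnitudes. Increasing $r$ preserves fitting.

Below, "for large $T_2$" means that $T_2$ exceeds a bound computable from $\mathcal A$ and $r$. No other assumption on the scale is made.

Matrices of magnitudes are multiplied like counter matrices, except that the sum of two finite entries is replaced by their maximum. Thus the $(a,b)$ entry of a product is the largest magnitude of a step on any trace from $a$ to $b$. It is $-\infty$ if there is no such trace.

Let $A$ be an idempotent matrix of magnitudes. Call $(a,b)$ *pumpable* if there is a $c$ such that $A(a,c)$ and $A(c,b)$ are finite and $A(c,c)\ge1$. In that case $A(a,b)\ge1$. Define
$$A^{(j)}(a,b)=\begin{cases}\max(A(a,b),j)&\text{if $(a,b)$ is pumpable,}\\ A(a,b)&\text{otherwise.}\end{cases}$$

We check the axioms for $F=A^{(j)}$.

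- Extending a pumpable pair on either side by a finite entry gives a pumpable pair. Together with $AA=A$, this yields $FF\le F$ entrywise.
- If $(a,b)$ is pumpable via $c$, then so is $(c,b)$. Together with $AF\ge AA=A$, this yields $AF\ge F$.

Hence $F\le AF\le FF\le F$, so all three are equal. Symmetrically, $FA=F$.

A *summary* is a triple $(p,A,q)$, where $p,q\in Q$ and $A$ is a $C\times C$ matrix of magnitudes. Put
$$(p,A,q)(q,B,q')=(p,AB,q'),$$
and let products with mismatched states equal a new zero element $\bot$. With $(q,A,q)^{(j)}=(q,A^{(j)},q)$ and $\bot^{(j)}=\bot$, we obtain an iteration semigroup $M$ of size
$$|M|=|Q|^2(m+2)^{|C|^2}+1.$$
A tree over $M$ whose leaves are summaries has a value other than $\bot$ exactly when the states along its yield match.

A nonempty finite run of $\mathcal A$ *$r$-fits* $(p,A,q)$ if it leads from $p$ to $q$ and the product of its matrices $r$-fits $A$ entrywise.

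**Lemma 5.** *Suppose $T_2\ge\max(|C|,4^r)$, and let consecutive runs $\rho_1,\dots,\rho_n$ $r$-fit the summaries $t_1,\dots,t_n$.*

*(a) If $n\le T_2$, then $\rho_1\cdots\rho_n$ $2r$-fits $t_1\cdots t_n$.*

*(b) If all $t_i$ equal an idempotent $e$, and $n\ge2$ $r$-fits $j\ge1$, then $\rho_1\cdots\rho_n$ $2r$-fits $e^{(j)}$.*

*Proof.* Regard each $\rho_i$ as a single matrix. Fix counters $a,b$. Let $x$ be the $(a,b)$ entry of the concrete product, and let $d$ be that of the product of magnitudes.

If $d\in\{-\infty,0\}$, then $x=d$, and in (b) the pair is not pumpable. So assume $d\ge1$. Some trace from $a$ to $b$ has a step of magnitude $d$, and none has a larger one. Therefore
$$T_d^{1/r}\le x\le n\,T_{d+1}^{\,r}.\tag{2}$$
Since $T_2\le T_{d+1}$, this proves (a).

For (b), suppose first that $(a,b)$ is not pumpable. A trace from $a$ to $b$ with $|C|$ positive steps would visit some counter twice, with a positive step in between. By idempotency, $(a,b)$ would then be pumpable. So $x\le|C|\,T_{d+1}^r\le T_{d+1}^{2r}$.

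Suppose now that $(a,b)$ is pumpable via $c$, and let $d'=\max(d,j)$. By (2),
$$x\le T_{j+1}^rT_{d+1}^r\le T_{d'+1}^{2r}.$$
If $j\le d$, the lower bound also follows from (2). Otherwise $j\ge2$, so $n\ge T_2^{1/r}\ge4$. The trace $a,c,\dots,c,b$ then gives
$$x\ge n-2\ge\sqrt n\ge T_j^{1/(2r)}.\qquad∎$$

Induction on height gives the following consequence, for every constant $h$ and for large $T_2$.

> **(∗)** Suppose consecutive runs $r$-fit the leaves of a tree of height at most $h$, and the degree of every $j$-node $r$-fits $j$. Then their concatenation $2^hr$-fits the value of the tree.

### 4.3 Profiles of input words

A *profile* is a set of summaries. Profiles are multiplied elementwise, discarding $\bot$. For an idempotent profile $E$, put
$$E^{(1)}=E,\qquad E^{(j)}=\langle E\rangle_j\setminus\{\bot\}\quad(j\ge2).$$

The profiles form an iteration semigroup $\mathcal P$. To check this, let $F=E^{(j)}$ with $j\ge2$. Adding a product node shows that $FF$, $EF$ and $FE$ are contained in $F$. For the reverse inclusions, consider trees with leaves in $E$, node indices at most $j$, and value other than $\bot$.

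- If such a tree contains a $j$-node, then its value lies in $FF$. If the root is an $i$-node, this holds because its label is idempotent. If the root is a product node, split the child containing a $j$-node by induction, and absorb the other child into the adjacent factor.
- The value of any such tree is $tt'$, where $t\in E$ and $t'$ is the value of another such tree. For a leaf, use $E=EE$. For a product node, split the left child. For an $i$-node, write $e^{(i)}=e\,e^{(i)}$ and split $e$.

The first point gives $F\subseteq FF$. Applying the second point to the left factor gives $F\subseteq EF$. Symmetrically, $F\subseteq FE$.

A *run on* $u\in\Sigma_I^+$ is a run of $\mathcal A$, from any state, on $(u,v)$ for some $v\in\Sigma_O^{|u|}$. We say that $u$ *$r$-fits* a profile $P$ if both of the following hold.

- **(F1)** Every run on $u$ $r$-fits some member of $P$.
- **(F2)** Every member of $P$ is $r$-fitted by some run on $u$.

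Thus $P$ describes the options that $u$ leaves to Player O.

**Lemma 6.** *From $r$ one can compute $r'\ge r$ such that the following hold for large $T_2$.*

*(a) If $u,u'$ $r$-fit $P,P'$, then $uu'$ $r'$-fits $PP'$.*

*(b) If $u_1,\dots,u_n$ all $r$-fit an idempotent $E$, where $n\ge2$ and $T_j\le n\le T_{j+1}$, then $u_1\cdots u_n$ $r'$-fits $E^{(j)}$.*

*Proof.* Part (a), and part (b) for $j=1$, follow from Lemma 5(a) and $E^n=E$. For (F1), cut the given run into pieces. For (F2), factor the given summary and concatenate runs that fit the factors.

Now let $j\ge2$.

*(F1).* Cut a run on $u_1\cdots u_n$ into $n$ pieces that $r$-fit $t_1,\dots,t_n\in E$. Let $h=h_M$, and let $\lambda(x)$ be the largest $i\le j$ with $T_i^{1/h}\le x$. By Lemma 4, there is a λ-tree of height at most $h$ with yield $t_1,\dots,t_n$.

Each inner node has a degree $x\le n\le T_{j+1}$, so $x$ $h$-fits $\lambda(x)$. Since there are $n\ge T_j$ leaves, some node has degree at least $T_j^{1/h}$. For large $T_2$ this exceeds 2, so that node is a $j$-node. The value of the tree therefore lies in $E^{(j)}$. By (∗), the run $2^h\max(r,h)$-fits this value.

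*(F2).* Let $t\in E^{(j)}$. We construct a tree with value $t$, suitable degrees, and exactly $n$ leaves.

Start with a tree witnessing $t\in\langle E\rangle_j$ that has height at most $s=2|M|$ and whose inner nodes have degree 2. Working bottom-up and duplicating children, give every $i$-node the degree
$$\max\bigl(2,\lceil T_i^{1/(4s)}\rceil\bigr).$$
This number $4s$-fits $i$. For large $T_2$, all degrees are at most $T_j^{1/(3s)}$. So the tree now has $n_0\le T_j^{1/3}$ leaves.

Choose a $j$-node and one of its child subtrees $\theta$, and let $\kappa\le n_0$ be the number of leaves of $\theta$. Since $E=EE$, we can replace one leaf of $\theta$ by a product of two leaves from $E$. This gives a tree $\theta'$ with the same value as $\theta$ and with $\kappa+1$ leaves.

For large $T_2$ we have $n-n_0\ge T_j^{2/3}\ge\kappa^2$. Every integer at least $\kappa^2$ is a sum of terms $\kappa$ and $\kappa+1$. So we can add copies of $\theta$ and $\theta'$ as children of the chosen node until the tree has exactly $n$ leaves. The degree of that node is at most $n\le T_{j+1}$, so it still $4s$-fits $j$.

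The new tree has value $t$, height at most $s+1$, and a yield $t_1,\dots,t_n\in E$ with matching states. By (F2) for each $u_i$, choose a run on $u_i$ that $r$-fits $t_i$. By (∗), their concatenation $2^{s+1}\max(r,4s)$-fits $t$. ∎

For a letter $\gamma\in\Sigma_I$, let $P_\gamma$ consist of the triples $(p,\min(W,1),q)$, one for each transition from $p$ to $q$ with input letter $\gamma$ and matrix $W$. The minimum is taken entrywise. For large $T_2$, the letter $\gamma$ 1-fits $P_\gamma$.

Define the set of *long profiles* by
$$\mathcal L=\bigl\langle\{P_\gamma:\gamma\in\Sigma_I\}\bigr\rangle_m\subseteq\mathcal P.$$
It does not depend on a scale, and it can be computed from the profiles $P_\gamma$ in time $2^{O(|M|)}$.

**Proposition 7.** *There are constants $r$ and $T_*\ge3$ such that the following hold for every scale with $T_2\ge T_*$.*

*(i) Every input word of length at least $T_m^{\,r}$ $r$-fits some long profile.*

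*(ii) For every long profile $P$, one can compute words $x,y,z$ with $y\ne\varepsilon$ such that $xy^nz$ $r$-fits $P$ for all $n\ge0$.*

*Proof.* Let $h=h_{\mathcal P}$, and note that $h\ge2|\mathcal P|$. Applying Lemma 6 $h$ times gives constants $r\ge h$ and $T_*\ge3$ with the following property. Suppose a tree over $\mathcal P$ has height at most $h$ and yield $P_{\gamma_1},\dots,P_{\gamma_n}$, and every $j$-node has degree in $[T_j,T_{j+1}]$. Then $\gamma_1\cdots\gamma_n$ $r$-fits the value of the tree.

For (i), apply Lemma 4, taking $\lambda(x)$ to be the largest $j$ with $T_j\le x$. Some node has degree at least $T_m^{r/h}\ge T_m>2$. It is an $m$-node, so the value of the tree is long.

For (ii), take a tree witnessing $P\in\mathcal L$ that has height at most $2|\mathcal P|$ and whose inner nodes have degree 2. Duplicate children so that every $j$-node has degree $\max(2,T_j)$. Since $T_{m+1}=\infty$, we may add any number of further copies of one child of one $m$-node. Let $y$ be the input word below that child, and let $x$ and $z$ be the words before and after the insertion point. ∎

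From now on, "fits" means "$r$-fits" for this constant $r$.

## 5. Removing the delay

### 5.1 The abstract game

The game $G_{\mathcal A}$ is played as follows. In round 0, I chooses $P_0\in\mathcal L$. In round $i\ge1$, he chooses $P_i\in\mathcal L$, and then O chooses
$$t_{i-1}=(q_{i-1},A_{i-1},q_i)\in P_{i-1}.$$
Here $q_0$ is the initial state, and consecutive states must match. We call the index $i$ of $t_i$ a *block*.

By Proposition 7 and (F1), both players can always move. By (F2), each $\bar A_i=\min(A_i,1)$ is a counter matrix.

We define *flags* and bijections $\mathrm{rk}_i:K\to\{2,\dots,m\}$, called *rankings*, by simultaneous induction. Fix $\mathrm{rk}_0=\mathrm{rk}_1$ arbitrarily.

- A step from $a$ to $b$ in block $i$ is *$c$-large* if $A_i(a,b)\ge\mathrm{rk}_i(c)$.
- A counter $c\in K$ is *flagged in block $i$* if there is an $s\le i$ with the following two properties. The counter $c$ was not flagged in blocks $s,\dots,i-1$, and some trace through $A_s,\dots,A_i$ ends in $c$ and contains a $c$-large step.
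- The ranking $\mathrm{rk}_{i+2}$ arises from $\mathrm{rk}_{i+1}$ by moving the counters flagged in block $i$ to the highest ranks, and otherwise preserving the order.

Call $c$ *abstractly bounded* if it is flagged finitely often and is bounded under the sequence $\bar A_0\bar A_1\cdots$. Player O wins $G_{\mathcal A}$ if $\varphi$ holds with "bounded" read as "abstractly bounded". Intuitively, the flags detect growth inside blocks, and the matrices $\bar A_i$ detect growth across blocks.

The flags can be computed with finite memory. It suffices to store two consecutive rankings and, for each $c\in K$, the set of current endpoints of those traces that began after the last flag of $c$ and contain a $c$-large step.

Add one counter for each $c\in K$ to count its flags, and label the moves of I by the identity matrix. Then $G_{\mathcal A}$ is a counter game with at most $2|C|$ counters, on a graph of size $2^{O(|M|)}$. By Theorem 2, it can be solved in doubly exponential time, and in exponential time when $|C|$ is fixed. Its winner has a computable winning strategy.

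### 5.2 Correctness of the abstraction

Let $g:\mathbb N\to\mathbb N$ be nondecreasing and unbounded, with $g(0)\ge T_*$. Let $\ell_i(c)$ be the last block at most $i-2$ in which $c$ was flagged, or 0 if there is none. By construction of the rankings,
$$\mathrm{rk}_i(c)<\mathrm{rk}_i(c')\quad\Longrightarrow\quad \ell_i(c)\le\ell_i(c').$$
We can therefore define a scale $T[i]$ by
$$T[i]_{\mathrm{rk}_i(c)}=g(\ell_i(c))\qquad(c\in K).$$
It satisfies $T[i]_2\ge T_*$ and $T[i]_m\le g(i)$. It depends only on $t_0,\dots,t_{i-2}$, so **it is known before $P_i$ is chosen**.

**Lemma 8.** *Suppose the run of $\mathcal A$ on $(\alpha,\beta)$ is $\rho_0\rho_1\cdots$, where $\rho_i$ fits $t_i$ at scale $T[i]$. Then a counter $c\in K$ is bounded if and only if it is abstractly bounded.*

*Proof.* Let $W_i$ be the matrix of $\rho_i$. Since $c$ never decreases, it suffices to consider its values between blocks. The sequences $(W_i)$, $(A_i)$ and $(\bar A_i)$ have the same traces and the same positive steps.

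Suppose $c$ is not abstractly bounded. There are two cases.

- If $c$ is unbounded under $(\bar A_i)$, then it is unbounded, because $W_i\ge\bar A_i$.
- If $c$ is flagged infinitely often, then there are traces ending in $c$ that have a $c$-large step in arbitrarily late blocks $s$. Such a step has weight at least $g(\ell_s(c))^{1/r}$, which tends to infinity with $s$. So $c$ is unbounded.

Conversely, suppose that $c$ is bounded by $B$ under $(\bar A_i)$, and that its last flag is in block $i_0$. Put $i_0=0$ if it is never flagged.

Consider a trace ending in $c$. It has at most $B$ positive steps. None of its steps after block $i_0$ is $c$-large, since that would produce another flag. So in each block $s\ge i_0+2$, its step has magnitude below $\mathrm{rk}_s(c)$, and hence weight at most
$$\bigl(T[s]_{\mathrm{rk}_s(c)}\bigr)^r=g(i_0)^r.$$
The total weight is at most $B\,g(i_0)^r$ plus a fixed bound for the first $i_0+2$ blocks. So $c$ is bounded. ∎

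### 5.3 Transferring strategies

**Suppose O wins $G_{\mathcal A}$.** Put $d=2T_*^{\,r}$, and let $f$ be unbounded with $f(0)\ge d$. Define
$$g(i)=\Bigl\lfloor\bigl(\Lambda_f(\max(i-1,0))/2\bigr)^{1/r}\Bigr\rfloor .$$
This function is nondecreasing and unbounded, and $g(0)\ge T_*$.

Player O cuts the input into words $u_0u_1\cdots$ with $|u_i|=g(i)^r$. Once she knows $u_i$, she proceeds as follows.

1. She finds a long profile $P_i$ that $u_i$ fits at scale $T[i]$. One exists by Proposition 7(i).
2. If $i\ge1$, her winning strategy in $G_{\mathcal A}$ answers $P_i$ with some $t_{i-1}\in P_{i-1}$.
3. If $i\ge1$, she uses (F2) to find an output $v_{i-1}$ such that the run on $(u_{i-1},v_{i-1})$ from $q_{i-1}$ fits $t_{i-1}$ at scale $T[i-1]$. She plays $v_{i-1}$.

The first letter of $v_{i-1}$ is due at a position $n\ge i-1$. There she sees
$$\Lambda_f(n)\ge2g(i)^r\ge|u_{i-1}u_i|$$
input letters, so she knows $u_i$ in time. By Lemma 8, she wins $\Gamma_f(L)$. All searches are finite, so the strategy is computable from $\mathcal A$ and $f$. This is alternative (O).

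**Suppose I wins $G_{\mathcal A}$.** We give him a computable winning strategy in the skip game. Put $g(i)=T_*+i$.

At the start of phase $i$, he has played $u_0\cdots u_{i-1}$ and has determined $t_0,\dots,t_{i-2}$. His winning strategy in $G_{\mathcal A}$ supplies $P_i$. He computes the words $x,y,z$ of Proposition 7(ii) for $P_i$ at scale $T[i]$.

He plays $x$, then repeats $y$ until O has answered all of $u_0\cdots u_{i-1}$, and then plays $z$. If she never completes her answer, she loses. Otherwise, the word $u_i=xy^nz$ that he has played fits $P_i$ at scale $T[i]$.

For $i\ge1$, he now knows the run on $u_{i-1}$. By (F1), he finds $t_{i-1}\in P_{i-1}$ that this run fits at scale $T[i-1]$. He treats $t_{i-1}$ as O's move in $G_{\mathcal A}$ and starts the next phase.

By Lemma 8, he wins the skip game. Theorem 3 then gives alternative (I).

The two alternatives exclude each other. It remains to prove Theorem 3 and the lower bounds.

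## 6. Omnipotent strategies: proof of Theorem 3

**1⇒2.** Let $\tau$ be a winning strategy for I in the skip game. An *explanation* of $(u,v)\in\Sigma_I^*\times\Sigma_O^*$ is a sequence of $|u|$ moves of O whose non-skip letters spell $v$, and against which $\tau$ plays $u$ in the first $|u|$ rounds.

An explanation is determined by the increasing tuple of the $|v|$ positions at which O does not skip. Let $\xi(u,v)$ be the explanation with the lexicographically least tuple. Define
$$\tau'(u,v)=\tau(\xi(u,v)).$$
If there is no explanation, $\tau'$ plays a fixed letter.

Consider a play consistent with $\tau'$ in which O plays infinitely many letters, and let $(\alpha,\beta)$ be its outcome. Let $(u_n,v_n)$ be the position after $n$ rounds, and let $\xi_n=\xi(u_n,v_n)$. Appending O's next move to $\xi_n$ gives an explanation of $(u_{n+1},v_{n+1})$. So, by induction, every $\xi_n$ exists.

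Fix $k$. Once $|v_n|\ge k$, minimality implies that the first $k$ entries of the tuple of $\xi_n$ are lexicographically nonincreasing in $n$. The lexicographic order on $\mathbb N^k$ is a well-order, so these entries are eventually constant.

Hence the $\xi_n$ converge to an infinite sequence $\xi$ whose non-skip letters spell all of $\beta$. Every prefix of $\xi$ is a prefix of almost all $\xi_n$, so $\tau$ plays $\alpha$ against $\xi$. Since $\tau$ is winning, $(\alpha,\beta)\notin L$.

**2⇒3.** Map $(u,v)$ to the infinite word that $\tau'$ produces from $(u,v)$ if O skips forever. A play of $\Gamma_f(L)$ consistent with this strategy corresponds to a play consistent with $\tau'$ in which O skips $f(i)-1$ times before her $i$-th letter. So I wins it.

**3⇒4.** This is immediate.

**4⇒1.** Player I plays the prescribed infinite word letter by letter until O plays a letter. He records the number of letters he used as $f(i)$, and continues with round $i+1$. If O plays infinitely many letters, the result is a play of $\Gamma_f(L)$ consistent with his omnipotent strategy. Otherwise she loses by definition.

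All four constructions are effective. ∎

## 7. Lower bounds

A deterministic safety automaton can be simulated with one counter, incremented in the rejecting sink. So EXPTIME-hardness for a fixed number of counters follows from [13].

For an NFA $\mathcal N$ over $\Sigma_I\times\Sigma_O$, let $\mathrm{Safe}(\mathcal N)$ be the set of infinite words with no prefix accepted by $\mathcal N$. The next two lemmas give 2EXPTIME-hardness.

**Lemma 9.** *From $\mathcal N$ one can construct in polynomial time a max-automaton whose language has a continuous uniformizer if and only if $\mathrm{Safe}(\mathcal N)$ has one.*

*Proof.* Add an input letter $\#$. Each occurrence of $\#$ starts a new *segment*, which runs up to the next $\#$, or forever if there is none. One counter counts the segments, and there is a counter $x_q$ for each state $q$ of $\mathcal N$.

On $\#$, set $x_q$ to the number of the new segment if $q$ is initial, and to 0 otherwise. On any other letter, set $x_q$ to the maximum of the old values at the predecessors of $q$ under that letter, or to 0 if there are none. Auxiliary counters implement this simultaneous update.

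A final counter holds the maximum of the $x_q$ over accepting states, and the automaton accepts if this counter is bounded. This happens exactly when only finitely many segments have a prefix accepted by $\mathcal N$.

A continuous uniformizer of $\mathrm{Safe}(\mathcal N)$ can be applied to each segment separately, padding finite segments with a fixed letter. This gives a continuous uniformizer of the new language.

Conversely, suppose $\mathrm{Safe}(\mathcal N)$ has no continuous uniformizer, and let $F$ be any continuous map on the new input alphabet. For a finite input $w$, consider the map that sends $\alpha\in\Sigma_I^\omega$ to the part of $F(w\#\alpha)$ aligned with $\alpha$. It is continuous, so it produces an accepted prefix for some $\alpha$. By continuity, a finite prefix $w'$ of $\alpha$ already forces this, whatever follows.

Repeat the argument with $w\#w'$ in place of $w$. In the limit we obtain an input on which infinitely many segments have an accepted prefix. So $F$ is not a uniformizer. ∎

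The next lemma is a safety version of the lower bound for universal automata in [15]. We include a proof.

**Lemma 10.** *It is 2EXPTIME-hard to decide whether $\mathrm{Safe}(\mathcal N)$ has a continuous uniformizer.*

*Proof.* Alternating exponential space equals 2EXPTIME. So consider an alternating Turing machine that uses $2^n$ cells on a given input, where $n$ is polynomial in the input length, and all of whose computations halt. Each configuration has two successors, numbered 0 and 1. A halting configuration is its own successor.

Player I writes a sequence of *rows*. A row consists of a header in $\{\mathsf{start},\mathsf{copy},0,1\}$ followed by cells. A cell consists of an $n$-bit address, least significant bit first, and a configuration symbol. The header says whether the row should encode the initial configuration, a copy of the previous configuration, or one of its two successors. Player O outputs a bit at every position, and she may also place marks.

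A deterministic automaton of polynomial size checks the following *basic rules*.

- The format is respected. Each row begins with address $0^n$ and ends with its first cell of address $1^n$.
- Exactly the first row has header $\mathsf{start}$. Its symbols follow the initial configuration, padded with blanks.
- If a row contains a universal state and the next header is 0 or 1, then that header equals O's bit at the most recent earlier header other than $\mathsf{copy}$.

O uses her marks to make a *claim*, and only her first claim counts. There are two kinds.

- She marks a bit of an address other than $1^n$. She claims that the corresponding bit of the next address differs from that of the incremented address.
- She marks a cell, and then a cell of the next row. She claims that the two addresses agree, but that the second symbol is not the one prescribed by its row's header and by the first cell and its neighbours.

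An NFA of polynomial size can detect that a claim is false or ill-formed. For the first kind, it tracks the carry and counts to the corresponding bit. For the second kind, it checks that the second mark is missing, or that the symbol is the prescribed one, or it guesses a position at which the addresses differ.

Let $\mathcal N$ accept a finite word that obeys the basic rules in either of two cases:

- the word refutes O's claim;
- the word has no marks and ends with a complete row containing the accepting halting state.

*Suppose the machine accepts.* In the skip game, I writes correct rows. He copies each new configuration until O has produced her bit for its header. He then moves to a successor from which the machine accepts, following her bit if the configuration is universal. Unless she skips forever, he reaches the accepting halting state and then copies it forever. Every claim she can make is false, so $\mathcal N$ accepts some prefix. Hence I wins the skip game, and there is no continuous uniformizer.

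*Suppose the machine rejects.* Player O uses a lookahead of two correct rows. At each header other than $\mathsf{copy}$, she computes the configuration prescribed by the headers so far. If it is universal, her bit selects a successor from which the machine rejects. Thus, as long as the input is correct and obeys the basic rules, it never contains the accepting halting state.

If I's first deviation breaks a basic rule, then no prefix containing it is accepted. Otherwise the first deviation is a wrong address bit or a wrong symbol. She sees it in time to make a true claim whose first mark precedes it. She places no other marks. So no prefix is accepted, and she wins. ∎

This completes the proof of Theorem 1.

## References

1. M. Bojańczyk. Weak MSO with the unbounding quantifier. *Theory of Computing Systems* 48, 2011. arXiv:0902.1042.
2. M. Bojańczyk. Weak MSO+U with path quantifiers over infinite trees. ICALP 2014. arXiv:1404.7278.
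3. M. Bojańczyk. Star height via games. LICS 2015. arXiv:1708.03603.
4. J. R. Büchi and L. H. Landweber. Solving sequential conditions by finite-state strategies. *Transactions of the AMS* 138, 1969.
5. M. Bojańczyk. Factorization forests. DLT 2009.
6. T. Colcombet. Regular cost functions, Part I: logic and algebra over words. *Logical Methods in Computer Science* 9(3), 2013.
7. T. Colcombet. Magnitude monadic logic over words and the use of relative internal set theory. LICS 2013.
8. E. Grädel, W. Thomas and T. Wilke (eds.). *Automata, Logics, and Infinite Games.* LNCS 2500, 2002.
9. T. Colcombet and C. Löding. The nesting-depth of disjunctive μ-calculus for tree languages and the limitedness problem. CSL 2008.
10. W. Fridman, C. Löding and M. Zimmermann. Degrees of lookahead in context-free infinite games. CSL 2011.
11. M. Holtmann, Ł. Kaiser and W. Thomas. Degrees of lookahead in regular infinite games. *Logical Methods in Computer Science* 8(3), 2012.
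12. F. Hosch and L. H. Landweber. Finite delay solutions for sequential conditions. ICALP 1972.
13. F. Klein and M. Zimmermann. How much lookahead is needed to win infinite games? ICALP 2015. arXiv:1412.3701.
14. F. Klein and M. Zimmermann. What are strategies in delay games? Borel determinacy for games with lookahead. CSL 2015. arXiv:1504.02627.
15. F. Klein and M. Zimmermann. Prompt delay. FSTTCS 2016. arXiv:1602.05045.
16. O. Kupferman, N. Piterman and M. Y. Vardi. From liveness to promptness. *Formal Methods in System Design* 34, 2009.
17. N. Piterman. From nondeterministic Büchi and Streett automata to deterministic parity automata. *Logical Methods in Computer Science* 3(3), 2007.
18. I. Simon. Factorization forests of finite height. *Theoretical Computer Science* 72, 1990.
19. M. Zimmermann. Delay games with WMSO+U winning conditions. *RAIRO Theoretical Informatics and Applications* 50(2), 145–165, 2016.
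20. M. Zimmermann. Unbounded lookahead in WMSO+U games. arXiv:1509.07495, 2015.
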